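\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorems*}{Main Theorems}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{codinglemma}[theorem]{Coding lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lfull}{\mathcal{L}^{\Diamond}}
\newcommand{\Lint}{\Diamond\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\Code}{\mathrm{Code}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\of}{\subseteq}

\title[The exact expressive power of modal graph theory]{Colorability and the exact expressive power of modal graph theory}
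\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which properties of graphs are expressible in modal graph theory, where $\Diamond\varphi$ means that $\varphi$ holds in some larger graph. Hamkins and Wo\l oszyn gave a long list of examples, beginning with $k$-colorability. We prove that their first example is typical: the expressible properties are exactly the first-order combinations of suitably definable colorability properties, in which finite tuples of vertices are colored subject to local constraints. No large cardinal hypothesis is assumed, although large cardinals, when they exist, limit the number of colors. We also characterize the properties expressible with no modal operator under a quantifier, and find that they go beyond $\LL_{\omega_1,\omega}$. Finally, we identify the graphs obeying the maximality principle $\Diamond\Box\varphi\to\varphi$ in the full modal language. If there is no measurable cardinal, a graph obeys it for sentences just in case it contains every graph of definable size. If there are infinitely many strongly compact cardinals, a graph can obey it without containing an infinite clique.
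\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Modal graph theory, introduced by Hamkins and Wo\l oszyn \cite{HW}, studies a graph together with all the graphs containing it as an induced subgraph. One writes $G\models\Diamond\varphi$ when some such extension of $G$ satisfies $\varphi$, and $\Box\varphi$ abbreviates $\neg\Diamond\neg\varphi$. Three languages will concern us.
\begin{enumerate}
\item $\LL$ is the first-order language of the edge relation $\sim$.
\item $\Lint$, the intermediate language, allows modal operators, but not within the scope of a quantifier.
\item $\Lfull$, the full language, allows modal operators everywhere.
\end{enumerate}
Hamkins and Wo\l oszyn proved that the intermediate language expresses $k$-colorability, and that the full language expresses finiteness, countability, and a series of cardinalities reaching past the first $\beth$-hyper-fixed point. They also found the graphs obeying the maximality principle for the intermediate language, and they observed that the answer must be different for the full language. In this article we characterize the expressive power of both languages and settle the maximality principle for the full one.

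A formula $\Diamond\varphi$ always defines a \emph{hereditary} class, one containing every graph that embeds in a member. The formulas of $\Lfull$ are first-order combinations of such formulas, and those of $\Lint$ are Boolean combinations of such formulas and first-order ones. So the problem is to say which hereditary classes, of graphs with finitely many named vertices, are expressible.

The answer uses colorings of finite tuples of vertices. A \emph{template} is a list of permitted colored finite configurations, and $\Col(\TT)$ is the class of graphs that can be colored in accordance with some template in $\TT$; see definition \ref{Definition.Template}. To say which templates are available, put $\kappa_0=\omega$ and let $\kappa_{n+1}$ be the least $\kappa_n^+$-strongly compact cardinal. If there is none, then $\kappa_{n+1}$ and all later terms are $\infty$. We write $H_\kappa$ for the sets hereditarily of size less than $\kappa$, with $H_\infty=V$. A class, or a cardinal, is \emph{describable} if it is definable without parameters in some $\langle H_{\kappa_n},\in\rangle$. Let $\ell$ be the supremum of the describable cardinals.

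We are in the \emph{incompact case} if some $\kappa_n$ is $\infty$, as happens when there is no measurable cardinal. Then describable simply means definable. Otherwise we are in the \emph{compact case}, as happens when there are infinitely many strongly compact cardinals.

\begin{maintheorems*}\
\begin{enumerate}
\item A hereditary class is expressible in $\Lfull$ if and only if it is $\Col(\TT)$ for a describable class of templates $\TT$. Having size $\lambda$ is expressible if and only if $\lambda$ is describable, and the L\"owenheim number of modal graph theory is $\ell$.
\item A hereditary class of graphs, other than the class of all graphs, is expressible in $\Lint$ if and only if it misses some finite graph and is given by a condition on the set of finite subgraphs that is definable in second-order arithmetic.
\item A graph obeys the maximality principle for $\Lfull$ sentences if and only if, for every $\lambda<\ell$, it is $\lambda$-universal (in the incompact case) or chromatically $\lambda$-universal (in the compact case). It obeys the principle with parameters if and only if the same is true over every finite tuple of vertices.
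\end{enumerate}
\end{maintheorems*}

These are proved in sections \ref{Section.Full}, \ref{Section.Intermediate}, and \ref{Section.MP}. Chromatic universality, defined in section \ref{Section.MP}, is a Ramsey-style strengthening of universality for finite graphs. The division into cases already affects very simple properties: we shall see that having an infinite clique is expressible exactly in the incompact case. Statement (2) gives a negative answer to the question in \cite{HW} whether every $\Lint$ assertion is equivalent to one of $\LL_{\omega_1,\omega}$. The last section answers the questions there about equinumerosity, actuality, and complete theories.

Our coding of sets, and the idea of representing a cardinal stably, come from \cite{HW}. Wo\l oszyn has since treated groups and linear orders \cite{Wgroups,Worders}, and model-theoretic modalities were studied by Saveliev and Shapirovsky \cite{SS}. The ultraproduct argument for theorem \ref{Theorem.Upper}(1) is a known one; versions of it occur for accessible images \cite{MP,BR}, with a converse in \cite{BU}, and for the extension modality in the work of Poliakov and Saveliev \cite{PS}. We also adapt several classical ideas: Chang's reduction of infinitary sentences to omitting types \cite{Chang} in theorem \ref{Theorem.Upper}(3); the Rabin--Keisler argument \cite{CK} and Solovay's use of stationary partitions \cite{Solovay} in lemma \ref{Lemma.Jump}; and the undefinability of well-order by means of indiscernibles \cite{Morley,LE} in theorem \ref{Theorem.Clique}. The role of second-order arithmetic in statement (2) has a precedent in infinite forcing \cite{HiW}.

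\section{Colorings, templates, and describability}

Graphs may be empty, and they may carry a finite tuple $\bar a$ of \emph{named} vertices, which interpret the free variables of a formula. Subgraphs are induced and contain the named vertices, and embeddings respect the names. The \emph{type} of a graph is the atomic type of $\bar a$. Any set of graphs of one type can be glued along the named vertices into a single graph. Note that if $\varphi$ defines a hereditary class, then $\Diamond\varphi$ defines the same class.

In order to quantify over formulas, we work in G\"odel--Bernays set theory with choice and a truth predicate for first-order set theory, such as is provided by the class theories suggested in \cite{HW}. The arguments concerning any one formula take place in ZFC.

\begin{definition}\label{Definition.Template}
A \emph{coloring} of $G$ is a function $c$ on the set $G^{<\omega}$ of finite tuples. The \emph{pattern} of a tuple $\bar v\in G^m$ is the pair consisting of the atomic type of $\bar a\bar v$ and the function
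$$s\mapsto c(\bar v\circ s),\qquad s\in m^{<\omega},$$
which records the colors of all tuples drawn from $\bar v$. A \emph{template} is a set $T$ of patterns. A coloring is a \emph{$T$-coloring} if the pattern of every tuple lies in $T$. For a class $\TT$ of templates, $\Col(\TT)$ is the class of graphs having a $T$-coloring for some $T\in\TT$.
\end{definition}

We regard atomic types as natural numbers. Every class $\Col(\TT)$ is hereditary. To obtain ordinary $k$-colorability, allow $k$ colors for the vertices and one for all other tuples, and permit the patterns in which adjacent vertices differ in color. For another example, color each tuple of a graph $K$ by itself, and let $T_K$ be the set of resulting patterns. Then $G$ is $T_K$-colorable exactly when it embeds in $K$, since the colors of the $1$-tuples give a map to $K$, and the patterns of the pairs make it an embedding.

Let us recall what we need about the cardinals $\kappa_n$. For uncountable $\delta\leq\kappa$, the cardinal $\kappa$ is \emph{$\delta$-strongly compact} if every $\kappa$-complete filter extends to a $\delta$-complete ultrafilter. An ultrafilter on $P_\kappa A=\{u\of A:|u|<\kappa\}$ is \emph{fine} if it contains $\{u:x\in u\}$ for every $x\in A$. An ultrafilter on $\lambda$ is \emph{uniform} if all its members have size $\lambda$.

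\begin{theorem}[Bagaria and Magidor \cite{BM}; Usuba \cite{Usuba}, after Ketonen]\label{Theorem.Ketonen}
For uncountable cardinals $\delta\leq\kappa$, the following are equivalent:
\begin{enumerate}
\item $\kappa$ is $\delta$-strongly compact.
\item Whenever $|A|\geq\kappa$, there is a $\delta$-complete fine ultrafilter on $P_\kappa A$.
\item Every regular $\lambda\geq\kappa$ carries a $\delta$-complete uniform ultrafilter.
\end{enumerate}
\end{theorem}

The completeness of a nonprincipal countably complete ultrafilter is a measurable cardinal \cite{Jech}. Hence a $\delta^+$-complete ultrafilter, for infinite $\delta$, is $(2^\delta)^+$-complete, and $\delta^+$ carries no $\delta^+$-complete uniform ultrafilter. By considering a $\kappa_n^+$-complete uniform ultrafilter on $\kappa_{n+1}^+$, we also see that
\begin{equation}\label{Equation.Measurable}
\text{if $\kappa_{n+1}<\infty$, then there is a measurable $\mu$ with $\kappa_n<\mu\leq\kappa_{n+1}$.}\tag{$*$}
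\end{equation}

\begin{lemma}\label{Lemma.Definable}
If $\kappa_{n+1}\leq\mu\leq\infty$, then $H_{\kappa_n}$ is definable without parameters in $H_\mu$.
\end{lemma}

\begin{proof}
If $\kappa_n=\infty$, then both classes are $V$. Otherwise, for $i<n$, theorem \ref{Theorem.Ketonen} shows that $\kappa_{i+1}$ is the least cardinal above all the regular $\lambda$ carrying no $\kappa_i^+$-complete uniform ultrafilter. Each such $\lambda$ has $2^\lambda<\mu$ by \eqref{Equation.Measurable}, and $H_\mu$ is correct about the ultrafilters on any cardinal whose power set it contains. So this recursion, restricted to those $\lambda$ whose power set exists, defines $\kappa_n$ in $H_\mu$.
\end{proof}

It follows that the describable cardinals, of which there are countably many, are closed under $\lambda\mapsto 2^\lambda$. So $\ell$ is a strong limit cardinal of cofinality $\omega$. In the compact case, $\ell=\sup_n\kappa_n$.

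\section{Every possibility is a colorability}

We begin with the upper bound. The \emph{depth} of a formula is its greatest number of nested modal operators.

\begin{theorem}\label{Theorem.Upper}
Let $\CC$ be the class defined by a formula $\Diamond\varphi$ of depth at most $n$.
\begin{enumerate}
\item A graph belongs to $\CC$ if all its subgraphs of size less than $\kappa_n$ do.
\item Every $G\in\CC$ of size less than $\kappa_n$ has an extension of size less than $\kappa_n$ satisfying $\varphi$.
\item Every $G\in\CC$ is $T$-colorable for some template $T\in H_{\kappa_n}$ such that all $T$-colorable graphs belong to $\CC$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n\geq1$. If $\kappa_n=\infty$, then (1) and (2) are trivial, and $T_G$ serves for (3). So suppose $\kappa_n<\infty$, and let $\delta=\kappa_{n-1}$.

The formula $\varphi$ arises from a first-order formula $\varphi_0$ by substituting formulas $\Diamond\psi_i$ of depth less than $n$ for finitely many relation symbols $P_i$. When $n=1$ there are no such symbols. In any graph, interpret $P_i$ by $\Diamond\psi_i$. By induction, if $P_i(\bar b)$ fails in a graph, then it fails in a subgraph of size less than $\delta$ containing $\bar b$, which we call an \emph{obstruction} at $\bar b$. By heredity, $P_i(\bar b)$ fails in any graph that has a copy of an obstruction at $\bar b$.

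(1) We first check \L o\'s's theorem for $P_i$ in an ultraproduct of graphs $K=\prod_uK_u/U$, where $U$ is $\delta^+$-complete. Let $\bar b=[\bar b_u]_U$. An obstruction at $\bar b$ in $K$ is described by at most $\delta$ atomic and negated atomic statements, so almost every $K_u$ has a copy of it at $\bar b_u$. Conversely, suppose that almost every $K_u$ has an obstruction at $\bar b_u$. There are at most $2^\delta$ obstructions up to isomorphism, and $U$ is $(2^\delta)^+$-complete, so a single one occurs almost everywhere, and it embeds in $K$ at $\bar b$. Thus \L o\'s's theorem holds for each $P_i$, and therefore for $\varphi$.

Now suppose that $|G|\geq\kappa_n$ and that all subgraphs of $G$ of size less than $\kappa_n$ are in $\CC$. For $u\in P_{\kappa_n}G$, let $K_u\models\varphi$ extend the subgraph on $u\cup\bar a$. The ultraproduct by a $\delta^+$-complete fine ultrafilter satisfies $\varphi$, and $G$ embeds in it by fineness.

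(2) Take $K\supseteq G$ satisfying $\varphi$. Close $G$ under Skolem functions for $\langle K,\sim,P_i\rangle_i$ and under the choice of an obstruction for each failure of a $P_i$. The resulting subgraph has size at most $|G|+\delta<\kappa_n$. It computes each $P_i$ as $K$ does, since positive instances are hereditary and negative ones have their obstructions. So it satisfies $\varphi$ by elementarity.

(3) If $G$ is empty, use $T_G$. Otherwise take $K\supseteq G$ satisfying $\varphi$, and expand $\langle K,\sim,P_i\rangle_i$ to a structure $K^*$ by adding the following.
\begin{itemize}
\item Constants for $\bar a$ and Skolem functions for $\varphi_0$, so that $\varphi_0(\bar a)$ follows from a universal sentence true in $K^*$.
\item Functions $w_{i,\xi}$ for $\xi<\delta$, such that whenever $P_i(\bar b)$ fails, the vertices $w_{i,\xi}(\bar b)$ include an obstruction at $\bar b$.
\item Relations recording why $P_i(\bar b)$ holds when it does. By induction, choose for each such $\bar b$ a template $S\in H_\delta$ and an $S$-coloring of $(K,\bar b)$, such that every $S$-colorable graph satisfies $\Diamond\psi_i$. Let $Q_{i,S}(\bar b)$ say that $S$ was chosen. For $x\in H_\delta$, let $C_{i,x,m}(\bar b,\bar v)$ say that the $m$-tuple $\bar v$ received the color $x$.
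\end{itemize}
Color each tuple of $G$ by its quantifier-free type in $K^*$, and let $T$ be the set of patterns that occur. With the natural coding of the language we have $T\in V_{\delta+\omega}$, and so $T\in H_{\kappa_n}$ by \eqref{Equation.Measurable}.

Suppose that $G'$ has a $T$-coloring. Each tuple of $G'$ is then assigned a quantifier-free type realized in $K^*$. Because whole patterns are copied from $G$, these types agree with the atomic types in $G'$ and cohere under passage to subtuples. So they determine a directed system of finitely generated structures. Its limit is a structure $J^*$ whose underlying graph $J$ extends $G'$, and in which every finite tuple has a quantifier-free type realized in $K^*$. In particular, $J^*$ satisfies all universal sentences true in $K^*$, and hence $\varphi_0(\bar a)$.

It remains to see that the relation $P_i$ of $J^*$ is the one defined in $J$ by $\Diamond\psi_i$. If $P_i(\bar b)$ fails in $J^*$, then the substructure generated by $\bar b$ contains an obstruction at $\bar b$. If it holds, then $Q_{i,S}(\bar b)$ holds for a unique $S$, and the relations $C_{i,x,m}(\bar b,\cdot)$ define a coloring of $(J,\bar b)$. For any $\bar v$, the quantifier-free type of $\bar b\bar v$ is realized in $K^*$, and so the pattern of $\bar v$ is in $S$. Thus $(J,\bar b)$ is $S$-colorable and satisfies $\Diamond\psi_i$. We conclude that $J\models\varphi$, and so $G'\in\CC$.
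\end{proof}

\begin{corollary}\label{Corollary.Upper}
For graphs in $H_{\kappa_n}$, the truth of formulas of depth at most $n$ is absolute between $H_{\kappa_n}$ and $V$. Every hereditary class $\CC$ expressible in $\Lfull$ is $\Col(\TT)$ for a describable $\TT$. If $\CC$ misses some graph of a given type, then the least size of such a graph is describable.
\end{corollary}

\begin{proof}
Absoluteness follows from statement (2) by induction on formulas. Let $\CC$ be defined by $\Diamond\varphi$, of depth $n$. Let $\TT$ consist of the templates $T\in H_{\kappa_n}$ such that every $T$-colorable graph in $H_{\kappa_n}$ satisfies $\Diamond\varphi$. This class is definable in $H_{\kappa_n}$. Statement (1) gives $\Col(\TT)\of\CC$, and statement (3) gives the reverse inclusion. The last assertion follows from (1) and absoluteness.
\end{proof}

\section{Possibility with new relations}

For the converse we must write down many formulas, and it will help to be able to introduce new relations as well as new points. Let us show once and for all that this adds no expressive power.

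For a finite set $\tau$ of relation symbols of positive arity, a \emph{$\tau$-structure} is a set $A$ with interpretations of those symbols, together with a distinguished subset carrying a graph, the \emph{graph part}. The named vertices lie in the graph part. A graph is an $\emptyset$-structure equal to its graph part. The language $\EE$ closes the atomic formulas under the first-order operations and under the operators $\Diamond\bar R$, where $\bar R$ is a finite, possibly empty, list of new symbols. We put $A\models\Diamond\bar R\,\varphi$ when some extension of $A$, with some interpretation of $\bar R$, satisfies $\varphi$. The dual operator is $\Box\bar R$. A formula is \emph{flat} if no modal operator occurs within the scope of a first-order quantifier, and \emph{pure} if it mentions neither the graph part nor its edges.

We shall use two simple facts, both proved by induction on formulas. First, truth depends only on the symbols occurring free, because an extension of a reduct becomes an extension of the whole structure if we add no new instances of the other relations. Second, a pure sentence $\chi$ can be relativized to a domain $U$ by restricting its quantifiers. More generally, giving $U$ and the free symbols of $\chi$ an extra argument $u$ produces a formula $\chi[u]$, which says that the structure so defined, the \emph{fiber} over $u$, satisfies $\chi$. This works because extending a structure extends its fibers, and any extension of one fiber can be realized with fresh points. When a pure sentence is used within a larger formula, it is understood to have a domain of its own, so that points can be added elsewhere without disturbing it.

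\begin{codinglemma}\label{Lemma.Coding}
Let $\CC$ be a hereditary class.
\begin{enumerate}
\item If $\CC$ is defined by a formula of $\EE$, then it is expressible in $\Lfull$.
\item Suppose that all members of $\CC$ have the type of a finite graph $F$ and omit $F$, that is, contain no copy of it. If $\CC$ is defined by a flat formula in the system of structures whose graph part omits $F$, then it is expressible in $\Lint$.
\end{enumerate}
\end{codinglemma}

\begin{proof}
There are finitely many types, so we may fix one. Let $\Phi$ be the defining formula. The \emph{roles} are a symbol $*$, symbols $R^+$ and $R^-$ for each relation symbol $R$ introduced in $\Phi$, and the numbers $1,\dots,m$, where $m$ bounds the arities. Fix a finite graph $Z$ containing distinct \emph{anchors} $c_r$, one for each role, with some specified edges to the named vertices. For (1) we take just the anchors and no edges.

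The \emph{code} $\Gamma(A)$ of a $\tau$-structure $A$ is the following graph. Begin with the disjoint union of $A$ and $Z$, with the edges of the graph part and those specified for $Z$. Join $c_*$ to every point of $A$ outside the graph part. For each $j$-ary $R\in\tau$ and each $\bar v\in A^j$, add new vertices $t,t_1,\dots,t_j$. Join $t_i$ to $t$, to $v_i$, and to $c_i$. Join $t$ to $c_{R^+}$ if $R(\bar v)$ holds, and to $c_{R^-}$ if it does not.

Let $\bar z$ enumerate $Z$. The role of a vertex can be read from its edges to the anchors, the vertices of the graph part having none. So $A$ is uniformly first-order definable in $\Gamma(A)$ from $\bar z$, and a first-order formula $\Code_\tau(\bar z)$ says that the graph is a code of a $\tau$-structure, with $\bar z$ as $Z$. Suppose that a code of $A$ is a subgraph of a code of a $\tau'$-structure $B$, with $\tau\of\tau'$ and the same $\bar z$. Then the $\tau$-reduct of $B$ extends $A$, since the roles persist, as do the witnesses to both truth and falsity. Conversely, every such $B$ has a code extending $\Gamma(A)$. So if we translate the first-order operations in the usual way and put
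$$(\Diamond\bar R\,\psi)^*=\Diamond\bigl(\Code_{\tau\cup\bar R}(\bar z)\wedge\psi^*\bigr),$$
then $A\models\psi$ if and only if $\Gamma(A)\models\psi^*$. Now consider
$$\Psi=\Diamond\exists\bar z\,\bigl(\Code_\emptyset(\bar z)\wedge\Phi^*\bigr).$$

Every member of $\CC$ satisfies $\Psi$. Conversely, if $G\models\Psi$, then $G\of\Gamma(G')$ for some $G'\in\CC$, although $G$ might meet $Z$. Call $G$ \emph{good} if the graph on its unnamed vertices has no component of size at most $|Z|$. This is a first-order property. In $\Gamma(G')$ there are no edges between $Z$ and the unnamed vertices of $G'$, so a good $G$ avoids $Z$, and hence $G\of G'$ and $G\in\CC$. Thus $\Psi$ is correct on good graphs.

Apply the same construction to the class of complements of members of $\CC$, and then exchange edges with nonedges in the resulting formula. This gives a formula that is correct on the graphs whose complement is good. Since a graph or its complement is connected, only finitely many finite graphs $G_0$ remain. For each of them, use $\Psi$ with the additional requirement that the coded graph is isomorphic to $G_0$. A first-order distinction of cases now proves (1).

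For (2), we add to each $\Code_\tau$ that the graph part omits $F$. As $\Phi$ is flat, the only quantifier of $\Psi$ with a modal operator in its scope is $\exists\bar z$. We shall remove it by making $Z$ recognizable. Let $F'$ be obtained from $F$ by replacing each unnamed vertex with three mutually adjacent copies. For each role $r$ choose a finite graph $Z_r$, a \emph{flag}, with edges to the named vertices, so that $Z_r\cup\bar a$ contains $F'$. By padding, arrange that the flags are connected, pairwise nonisomorphic, and of one size $N$, and that no vertex of a flag is adjacent to all its other vertices. Let $Z$ be the disjoint union of the flags and the anchors, with $c_r$ joined to every vertex of $Z_r$. The anchors are not joined to the named vertices.

We claim that every copy of $Z$ over $\bar a$ in a code is $Z$ itself, with the same anchors. The vertices outside the flags and the graph part span no triangle. So a copy of $F'$ avoiding the flags would meet the graph part in each of its designated triangles, giving a copy of $F$ there. Hence every copy of $Z_r$ over $\bar a$ meets a flag. Suppose that such a copy lies among the neighbors of an unnamed vertex $c$. Then $c$ is in a flag or is an anchor. Flag vertices have fewer than $N$ unnamed neighbors, so $c$ is an anchor $c_s$. The flag $Z_s$ is a component of the graph on the neighbors of $c_s$, and our copy is connected, has size $N$, and meets $Z_s$. So it equals $Z_s$, and $s=r$. This proves the claim.

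Consequently, whenever one code extends another, they have the same $Z$ and the same anchors. Moreover, any two tuples enumerating a copy of $Z$ in a code differ by an automorphism fixing everything outside the flags. We may therefore delete $\exists\bar z$ from $\Psi$, and replace each maximal first-order subformula $\theta(\bar z)$ by $\exists\bar z\,(\bar z\text{ is a copy of $Z$ over }\bar a\wedge\theta(\bar z))$. The result is in $\Lint$, and the distinction of cases goes through as before.
\end{proof}

\section{Stable representations of large sets}

In order to consult a template, we must prevent it from changing when we pass to an extension. Let $\psi$ be a pure sentence of $\EE$ with a distinguished unary symbol $X$. A model $A$ of $\psi$ is \emph{frozen} if $X^B=X^A$ for every extension $B\models\psi$. We say that $\psi$ \emph{freezes} a cardinal $\lambda$ if it has a frozen model in which $|X|\geq\lambda$. The sentence is \emph{stable of height} $\mu\leq\infty$ if all its models are frozen, and the sizes of $X$ in them are exactly the cardinals less than $\mu$.

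The first lemma allows us to ignore unintended models.

\begin{lemma}\label{Lemma.Stabilize}
For every $\psi$ there is a stable sentence whose height is the least cardinal not frozen by $\psi$, or $\infty$ if there is none.
\end{lemma}

\begin{proof}
Take new unary symbols $Y$ and $X'$, and consider
$$\psi\ \wedge\ \Box(\psi\to X\of Y)\ \wedge\ X'\of X,$$
with $X'$ distinguished. A frozen model of $\psi$ satisfies this with $Y=X$ and any $X'\of X$. Conversely, a model of this sentence is frozen for $\psi$, since otherwise we could enlarge $X$ while leaving $Y$ alone. As $X$ cannot grow, neither can $X'$.
\end{proof}

\begin{lemma}\label{Lemma.Successor}
If there is a stable sentence $\chi$ of infinite height $\mu$, then some sentence freezes every cardinal $\lambda\leq\mu$.
\end{lemma}

\begin{proof}
The sentence has distinguished symbol $\Lambda$. It says that $<$ linearly orders $\Lambda$, that any point marked by the predicate $M$ is greatest, and that for each $u\in\Lambda$, the fiber over $u$ satisfies $\chi$ with $X=\{v\in\Lambda:v\leq u\}$. In an extension of one model to another, stability forces any new point of $\Lambda$ to lie above all the old ones. So a model with $\Lambda=\lambda+1$ and $M=\{\lambda\}$, where $\lambda<\mu$, is frozen. If $\mu<\infty$, then a model with $\Lambda=\mu$ and $M$ empty is also frozen, because the fiber over a new point would be a model of $\chi$ with $|X|\geq\mu$.
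\end{proof}

The next lemma is what carries us past measurable cardinals.

\begin{lemma}\label{Lemma.Jump}
Suppose that $\chi$ is stable of height $\mu$. Then a single sentence freezes every uncountable regular $\lambda$ that carries no $\delta^+$-complete uniform ultrafilter for some infinite $\delta<\mu$.
\end{lemma}

\begin{proof}
Given such $\lambda$ and $\delta$, let the structure $A$ consist of a model of $\chi$ with $X=\delta$, the order $\langle\Lambda,<\rangle=\langle\lambda,<\rangle$, and the following.
\begin{itemize}
\item The set $P$ of subsets of $\lambda$, with the membership relation $\varepsilon$, and with relations $\mathrm{Dis}(p,p',p'')$ for $p\cap p'\cap p''=\emptyset$ and $\mathrm{Bd}(p,\alpha)$ for $p\of\alpha$.
\item The set $Q$ of functions $\delta\to P$ whose values cover $\lambda$, with the evaluation map $Q\times X\to P$.
\item The set $S$ of limit ordinals below $\lambda$ of cofinality at most $\delta$, with a function $e:S\times X\to\Lambda$ such that $e(\alpha,\cdot)$ lists a cofinal subset of $\alpha$.
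\item A function $f:S\to\Lambda$ for which every $f^{-1}(y)$ is stationary. This exists by Solovay's theorem that a stationary subset of $\lambda$ splits into $\lambda$ stationary sets \cite{Jech}.
\end{itemize}
Functions are represented by their graphs. Let $\psi_0$ be the conjunction of $\chi$ with these first-order facts: $<$ is a linear order on $\Lambda\supseteq S$; the three functions are functions between the indicated sets; $\mathrm{Dis}(p,p',p'')$ implies that the three sets have no common member; $\mathrm{Bd}(p,\alpha)$ implies that all members of $p$ are below $\alpha$; the values of each $q\in Q$ cover $\Lambda$; and for $\alpha\in S$, the values $e(\alpha,i)$ form a cofinal subset of $\{x:x<\alpha\}$.

Let $B\models\psi_0$ extend $A$, and call the points of $A$ \emph{old}. Note that $X^B=\delta$. We claim:
\begin{enumerate}
\item[(a)] Every point of $\Lambda^B$ is below an old ordinal.
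\item[(b)] If $\alpha\in S$ is old and $x<\alpha$ in $B$, then $x<\xi<\alpha$ for some old $\xi$.
\end{enumerate}
Statement (b) holds because all the values $e(\alpha,i)$ are old. If (a) fails, take $b$ above all old ordinals, and let $U$ be the set of old $p$ with $b\mathrel{\varepsilon}p$. Any cover of $\lambda$ by at most $\delta$ sets has a member in $U$, and any three members of $U$ have a common element in $\lambda$. These two properties make $U$ a $\delta^+$-complete ultrafilter. It contains no bounded set, so it is uniform, contrary to our assumption.

In any model of $\psi_0$, call $C\of\Lambda$ a \emph{club} if every point is below some member of $C$, and $C$ contains each point of $S$ that is a limit of $C$ from below. This is first-order. Our sentence, with distinguished symbol $\Lambda$, is
$$\psi\ =\ \psi_0\wedge\forall y\in\Lambda\ \Box C\,\bigl(\psi_0\wedge C\text{ is a club}\to\exists a\in C\cap S\ f(a)=y\bigr).$$

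To see that $A\models\psi$, fix $y<\lambda$ and a club $C$ in an extension $B\models\psi_0$. By (a), for each $\xi<\lambda$ there is $g(\xi)<\lambda$ with a member of $C$ strictly between $\xi$ and $g(\xi)$. By stationarity, some old $\alpha\in f^{-1}(y)$ is closed under $g$. By (b), it is a limit of $C$ in $B$, and so it belongs to $C$.

To see that $A$ is frozen, let $B\models\psi$ extend it. We check that the old ordinals form a club in $B$. They are unbounded by (a). Suppose that $a\in S^B$ is a limit of them, and let $\beta$ be the least old ordinal with $a\leq\beta$. Then $\beta$ is a limit ordinal, and it has cofinality at most $\delta$, because the values $e(a,i)$ are cofinal below $a$. So $\beta\in S$. If $a<\beta$, then (b) contradicts the minimality of $\beta$. Hence $a=\beta$ is old. Now apply the last clause of $\psi$ to this club in $B$ itself. Every $y\in\Lambda^B$ is $f(a)$ for an old $a$, and is therefore old.
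\end{proof}

\begin{theorem}\label{Theorem.Stable}
For every $n$ there is a stable sentence of height at least $\kappa_n$.
\end{theorem}

\begin{proof}
The first-order description of a linear order with its endpoints and successor relation marked freezes every finite cardinal. So lemma \ref{Lemma.Stabilize} gives the case $n=0$. Given height at least $\kappa_n$, lemmas \ref{Lemma.Successor} and \ref{Lemma.Stabilize} give a height $\mu$ that is $\infty$ or exceeds $\kappa_n$. If $\mu=\infty$, the sentence of lemma \ref{Lemma.Jump} freezes every infinite successor cardinal. Otherwise, by theorem \ref{Theorem.Ketonen}, each cardinal below $\kappa_{n+1}$ is at most some uncountable regular cardinal with no $\kappa_n^+$-complete uniform ultrafilter, and so that sentence freezes it. In either case, lemma \ref{Lemma.Stabilize} completes the step.
\end{proof}

\section{The expressive power of the full modal language}\label{Section.Full}

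\begin{theorem}\label{Theorem.Full}
A hereditary class is expressible in $\Lfull$ if and only if it is $\Col(\TT)$ for a describable class of templates $\TT$. The properties expressible in $\Lfull$ are exactly the first-order combinations of these classes, each class of graphs with $k$ named vertices being regarded as a $k$-ary predicate.
\end{theorem}

\begin{proof}
By corollary \ref{Corollary.Upper} and the coding lemma, it suffices to define $\Col(\TT)$ in $\EE$ when $\TT$ is definable in $H_{\kappa_n}$. Take a stable $\chi$ of height $\mu\geq\kappa_{n+1}$. By lemma \ref{Lemma.Definable}, the class $\TT$ is definable in $H_\mu$.

We code the elements of $H_\mu$ by the method of \cite{HW}. Let $\Set$ say that $\chi$ holds, that $E$ is an extensional relation on $X$, that exactly one point $d\in X$ is marked, and that
$$\Box Y\,(\chi\wedge\emptyset\neq Y\of X\to Y\text{ has an $E$-minimal element}).$$
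By stability, this last clause says just that $E$ is well-founded. A model of $\Set$ \emph{codes} the image of $d$ under the Mostowski collapse. The sets having codes are exactly the elements of $H_\mu$, and an extension that still satisfies $\Set$ has the same $\langle X,E,d\rangle$.

For each set-theoretic formula $\sigma(x_1,\dots,x_k)$ we define a sentence $\sigma^\circ$ that holds of $k$ codes exactly when $H_\mu$ satisfies $\sigma$ at the coded sets. Use disjoint copies $\tau_i$ of the vocabulary of $\Set$, and let $\Set_{\leq k}$ be the conjunction of the first $k$ copies of the sentence. The translation of $x_i=x_j$ says that possibly, $\Set_{\leq k}$ holds and a new relation is an isomorphism between downward closed parts of $\langle X_i,E_i\rangle$ and $\langle X_j,E_j\rangle$ carrying $d_i$ to $d_j$. For $x_i\in x_j$, it should carry $d_i$ to an $E_j$-predecessor of $d_j$. The translation commutes with the connectives, and
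$$(\exists x_{k+1}\,\sigma)^\circ=\Diamond\tau_{k+1}\,(\Set_{\leq k+1}\wedge\sigma^\circ).$$
Correctness follows by induction, since the old codes do not change and a code for any element of $H_\mu$ can be added on fresh points.

Next we need to refer to tuples of vertices. Let $N$ be a linear order in which every point has a successor and $\omega$ is an initial segment. A \emph{tuple system} over $N$ is a set $W$ in which each $w$ has a length in $N$ and an entry $w_i$ in the graph part for each $i$ below its length. We require that some element has length $0$, that every element can be prolonged by any vertex, and that elements are determined by their lengths and entries. These conditions are first-order. They ensure that every finite tuple of the graph part is represented exactly once, and if $N=\omega$, that there are no other elements.

The desired formula says that possibly there are:
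\begin{itemize}
\item a code for a pair $\langle T,V_\omega\rangle$ with $T\in\TT$, as expressed by the appropriate $\sigma^\circ$;
\item a tuple system $W$ over the natural numbers of that code; and
\item a function $c:W\to X$ under which the pattern of every tuple is in $T$.
\end{itemize}
The last condition is first-order, because $\langle X,E\rangle$ is a copy of a transitive set containing $T$ and $V_\omega$, and both the atomic type of $\bar aw$ and the operation $(w,s)\mapsto w\circ s$ are first-order definable. So the formula holds in $G$ exactly when some graph extending $G$ is in $\Col(\TT)$, that is, when $G$ is.
\end{proof}

\begin{corollary}\label{Corollary.Incompact}
In the incompact case, a hereditary class is expressible in $\Lfull$ if and only if it is definable in set theory without parameters.
\end{corollary}

\begin{proof}
Expressible classes are definable, and a definable hereditary class $\CC$ is equal to $\Col(\{T_K:K\in\CC\})$.
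\end{proof}

We can now complete the list of expressible cardinalities begun in \cite{HW}.

\begin{corollary}\label{Corollary.Sizes}
Having size exactly $\lambda$ is expressible in $\Lfull$ if and only if $\lambda$ is describable. The L\"owenheim number of modal graph theory, the supremum of the least sizes of models of satisfiable sentences, is $\ell$.
\end{corollary}

\begin{proof}
If $\lambda$ is describable, then so is the class of templates $T_K$ for graphs $K$ on $\lambda$, and so is the corresponding class for graphs on smaller cardinals. These express size at most $\lambda$ and size less than $\lambda$. Conversely, let $\varphi$ be a satisfiable sentence of depth less than $n$. Theorem \ref{Theorem.Upper}(2), applied to the empty graph, gives it a model in $H_{\kappa_n}$. By absoluteness, the least size of a model of $\varphi$ is describable. Both assertions follow.
\end{proof}

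For example, the least inaccessible and the least measurable cardinal are expressible sizes whenever they exist. This is clear if $\kappa_2=\infty$. Otherwise they are at most $\kappa_1$, and $H_{\kappa_2}$ identifies them correctly by \eqref{Equation.Measurable}.

Corollary \ref{Corollary.Incompact} might suggest that in the compact case one can still forbid any describable family of subgraphs. In fact this fails for a single countable graph.

\begin{theorem}\label{Theorem.Clique}
In the compact case, every hereditary class expressible by a sentence of $\Lfull$, other than the class of all graphs, misses some graph of size less than $\ell$ that has no infinite clique. Consequently, having an infinite clique is expressible in $\Lfull$ exactly in the incompact case.
\end{theorem}

\begin{proof}
By corollary \ref{Corollary.Upper}, for large enough $n$ the class is $\Col(\TT)$ with $\TT\of H_{\kappa_n}$, and it misses a graph $K$ on an ordinal $\eta<\kappa_n$. Take a measurable $\mu$ with $\kappa_n<\mu<\ell$. Define a graph $\hat K$ on $\eta\times\mu$ whose edges are the pairs
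$$\{(v,\xi),(w,\zeta)\}\quad\text{with}\quad v\sim w,\quad v<w,\quad\xi>\zeta.$$
An infinite clique would contain a sequence with increasing first coordinates, and hence with decreasing second coordinates. So there is none.

Suppose that $c$ is a $T$-coloring of $\hat K$ with $T\in\TT$. To each finite set $\xi_0>\dots>\xi_{m-1}$ of ordinals below $\mu$, assign the function that sends a finite sequence $\langle(v_j,i_j)\rangle_j$ from $\eta\times m$ to the color of $\langle(v_j,\xi_{i_j})\rangle_j$. This assignment takes fewer than $\mu$ values. By Rowbottom's partition theorem for measurable cardinals \cite{Jech}, there is an infinite $I\of\mu$ on whose finite subsets it depends only on the size.

Given a tuple $\bar v$ of $K$, choose an order-reversing injection $g$ of its set of entries into $I$, and give $\bar v$ the color of its lift $\langle(v_j,g(v_j))\rangle_j$. By the choice of $I$, this does not depend on $g$. The lift has the same atomic type as $\bar v$, and its subtuples are lifts of the subtuples of $\bar v$. So the two have the same pattern, and we have a $T$-coloring of $K$, a contradiction. Hence the class misses $\hat K$.

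The final assertion follows from this and corollary \ref{Corollary.Incompact}, since the graphs with no infinite clique form a definable hereditary class.
\end{proof}

\section{The expressive power of the intermediate language}\label{Section.Intermediate}

For the intermediate language, large cardinals play no part, and a single color suffices. A template with one color is in effect a set of atomic types. Accordingly, let $\age(G)\of\omega$ be the set of atomic types of the tuples $\bar a\bar v$ in $G$. A family of subsets of $\omega$ is \emph{analytical} if it is definable without parameters in second-order arithmetic. We shall use the key lemma of \cite{HW}, which states that every $\LL$-elementary extension is also $\Lint$-elementary.

\begin{theorem}\label{Theorem.Intermediate}
A hereditary class $\CC$ is expressible in $\Lint$ if and only if both of the following hold.
\begin{enumerate}
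\item There is an analytical family $\mathcal A$ such that $G\in\CC$ exactly when $\age(G)\of X$ for some $X\in\mathcal A$.
\item If $\CC$ contains all finite graphs of some type, then it contains all graphs of that type.
\end{enumerate}
The properties expressible in $\Lint$ are exactly the Boolean combinations of these classes and first-order properties.
\end{theorem}

\begin{proof}
($\to$) Let $\mathcal A$ be the family of ages of countable members of $\CC$. By the key lemma and the L\"owenheim--Skolem theorem, a formula of $\Lint$ can be evaluated in a countable graph using only countable extensions, and so $\mathcal A$ is analytical. Any $G\in\CC$ has a countable elementary subgraph, which is in $\CC$ and has the same age. Conversely, if $\age(G)\of\age(K)$ with $K\in\CC$, then by compactness $G$ embeds in an elementary extension of $K$, and so $G\in\CC$. This proves (1).

For (2), fix a type. We show by induction that each $\varphi\in\Lint$ is equivalent to a first-order formula on the graphs containing some finite graph $F$ of that type. Boolean combinations are handled by gluing the finite graphs together. Suppose that $\varphi$ is equivalent to the first-order $\varphi'$ on graphs containing $F$. If every finite graph containing $F$ has an extension satisfying $\varphi'$, then by compactness every graph containing $F$ does. In this case $\Diamond\varphi$ holds in all graphs of the type, by gluing and heredity. Otherwise $\Diamond\varphi$ fails in some finite graph, and hence in all graphs containing it. This completes the induction, and the dichotomy just found is (2).

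($\leftarrow$) We treat one type at a time. By (2), we may assume that $\CC$ misses a finite graph $F$ of that type, so that all its members omit $F$. We shall find a flat formula as required by the coding lemma. The extensions needed as witnesses below never change the graph part, so the restriction to graph parts omitting $F$ is harmless.

We first translate second-order arithmetic, using unary relation symbols for both number and set variables. Let $\beta$ say that $N$, with relations for its operations, is a model of the finitely axiomatized theory $\mathrm{PA}^-$ of nonnegative parts of discretely ordered rings, and that each number symbol introduced so far marks a single element of $N$. The model may be nonstandard. But in an extension satisfying $\beta$, the standard numbers, the marked elements, and the standard parts $X\cap\omega$ of the sets are all unchanged. The flat formula
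$$\mathrm{st}(n)=\Box I\,(\beta\wedge I\text{ contains $0$ and is closed under successor}\to n\in I)$$
says that the element marked by $n$ is standard, since one may take $I=\omega$. Translate atomic formulas by their first-order counterparts in $N$, commute with the connectives, and put
$$(\exists X\,\sigma)^\circ=\Diamond X\,(\beta\wedge\sigma^\circ),\qquad(\exists n\,\sigma)^\circ=\Diamond n\,(\beta\wedge\mathrm{st}(n)\wedge\sigma^\circ).$$
By induction, whenever $\beta$ holds and the marked numbers are standard, the flat formula $\sigma^\circ$ holds exactly when $\sigma$ is true of those numbers and of the standard parts of the sets.

Let $\sigma(X)$ define $\mathcal A$. Our formula says that possibly there are $N$, $W$, and $X$ such that $\beta$ and $\sigma^\circ(X)$ hold, $W$ is a tuple system over $N$, and
$$\forall t\in N\ \forall w\in W\ (\bar aw\text{ has atomic type }t\to t\in X).$$
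We write the displayed condition using formulas that represent in $\mathrm{PA}^-$ the computable operations decoding $t$. Thus it is first-order, and its antecedent has the intended meaning for standard $t$. If the formula holds in $G$, then every finite tuple of $G$ is represented in $W$, and so $\age(G)\of X\cap\omega\in\mathcal A$. Conversely, if $\age(G)\of X\in\mathcal A$, we may take the standard $N$ and $W=G^{<\omega}$.
\end{proof}

Thus any computable list of finite subgraphs can be forbidden by a single sentence of $\Lint$. One can say in this way that the graph is chordal, or that all its finite subgraphs are planar, or perfect. On the other hand, condition (2) shows that universality for finite graphs is not expressible in $\Lint$.

\begin{corollary}
There is a sentence of $\Lint$ that is not equivalent to any sentence of $\LL_{\omega_1,\omega}$, even on countable graphs.
\end{corollary}

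\begin{proof}
For $x\in2^\omega$, let $G_x$ be the disjoint union of cycles of lengths $2n+4+x(n)$ for $n<\omega$, presented on $\omega$ computably in $x$. Then $\age(G_x)\of\age(G_y)$ only when $x=y$. Take an analytical set $B\of2^\omega$ that is not Borel, and let $\mathcal A=\{\age(G_y):y\in B\}$. The resulting hereditary class misses the triangle, so it is expressible in $\Lint$. It contains $G_x$ exactly when $x\in B$. But for a sentence of $\LL_{\omega_1,\omega}$, the set of $x$ for which it holds in $G_x$ is Borel.
\end{proof}

\section{The maximality principle in the full language}\label{Section.MP}

A graph $G$ with named vertices $\bar a$ obeys the \emph{maximality principle} for a language if it satisfies $\Diamond\Box\varphi(\bar a)\to\varphi(\bar a)$ for all $\varphi$ in that language. With no named vertices this is the principle for sentences, and the principle with parameters requires it for every choice of $\bar a$. For $\Lint$, Hamkins and Wo\l oszyn showed that the former amounts to universality for finite graphs, and the latter to the theory of the countable random graph. There are two natural ways to strengthen universality for finite graphs.

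\begin{definition}
A graph $G$ is \emph{$\lambda$-universal} if every graph of its type of size at most $\lambda$ embeds in it. It is \emph{chromatically $\lambda$-universal} if for every coloring of $G$ with at most $\lambda$ colors, every graph of its type has a coloring all of whose patterns occur in $G$.
\end{definition}

Universality for finite graphs is the same as $\lambda$-universality for all finite $\lambda$, and also the same as chromatic $1$-universality.

\begin{theorem}\label{Theorem.MP}
Let $G$ be a graph with named vertices $\bar a$.
\begin{enumerate}
\item In the incompact case, $G$ obeys the maximality principle for $\Lfull$ if and only if it is $\lambda$-universal for every $\lambda<\ell$.
\item In the compact case, $G$ obeys the maximality principle for $\Lfull$ if and only if it is chromatically $\lambda$-universal for every $\lambda<\ell$.
\end{enumerate}
\end{theorem}

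\begin{proof}
We consider only graphs of the type of $G$, and call a class \emph{nontrivial} if it misses one of them. The maximality principle says exactly that $G$ lies in no nontrivial expressible hereditary class. Indeed, if $\Diamond\psi$ defines a nontrivial class, then by gluing, $\neg\Diamond\psi$ is possibly necessary in $G$. And if $G\models\Diamond\Box\varphi\wedge\neg\varphi$, then $G$ lies in the nontrivial class defined by $\Diamond\neg\varphi$.

(1) By corollary \ref{Corollary.Upper}, a nontrivial expressible hereditary class misses a graph of size less than $\ell$. So $\lambda$-universality for all $\lambda<\ell$ implies the principle, and this is true in both cases. Conversely, for describable $\lambda$, the graphs that are not $\lambda$-universal form a definable hereditary class. It is nontrivial by gluing, and it is expressible by corollary \ref{Corollary.Incompact}.

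(2) If the principle fails, then by theorem \ref{Theorem.Full}, the graph $G$ has a $T$-coloring for a template $T$ in some $H_{\kappa_n}$ that does not color all graphs. So $G$ is not chromatically $\kappa_n$-universal.

Conversely, suppose that $G$ is not chromatically $\lambda$-universal for some infinite $\lambda<\ell$. Take a coloring by ordinals below $\lambda$ that shows this, and choose $n$ with $2^\lambda<\kappa_n$. Its set of patterns belongs to
$$\TT=\{T\in H_{\kappa_n}:T\text{ is a template and some graph is not $T$-colorable}\}.$$
So $G\in\Col(\TT)$. This class is nontrivial, as we see by gluing together one counterexample for each $T\in\TT$. It remains to show that $\TT$ is describable. Suppose that $T\in H_{\kappa_n}$, that $|K|\geq\kappa_{n+1}$, and that for each $u\in P_{\kappa_{n+1}}K$, the subgraph on $u\cup\bar a$ has a $T$-coloring $c_u$. With respect to a $\kappa_n^+$-complete fine ultrafilter, each tuple of $K$ has the same color and the same pattern under almost every $c_u$. These colors form a $T$-coloring of $K$. So every $T\in\TT$ has a counterexample in $H_{\kappa_{n+1}}$, and $\TT$ is definable there by lemma \ref{Lemma.Definable}.
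\end{proof}

\begin{corollary}
The least size of a graph obeying the maximality principle for $\Lfull$, with or without parameters, is exactly $\ell$. There is a graph with no infinite clique obeying it for sentences if and only if we are in the compact case.
\end{corollary}

\begin{proof}
For describable $\lambda$, having size greater than $\lambda$ is expressible and possibly necessary, so the size must be at least $\ell$. For an example of that size, fix infinite cardinals $\lambda_j$ cofinal in $\ell$ with $2^{\lambda_j}\leq\lambda_{j+1}$. Start with the empty graph, and at stage $j$ glue over each finite tuple a copy of every graph of its type of size at most $\lambda_j$. The union has size $\ell$, and it is $\lambda$-universal over every finite tuple for every $\lambda<\ell$. As noted in the proof of theorem \ref{Theorem.MP}, this suffices in both cases.

In the incompact case, a graph obeying the principle is $\aleph_0$-universal, and so has an infinite clique. In the compact case, take the disjoint union of one copy of each graph of size less than $\ell$ having no infinite clique. By theorem \ref{Theorem.Clique}, it lies in no nontrivial expressible hereditary class.
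\end{proof}

In particular, the criterion of theorem \ref{Theorem.MP}(1) is false in the compact case.

\section{Equinumerosity, actuality, and complete theories}

Some further questions of \cite{HW} have short answers. Hamkins and Wo\l oszyn conjectured that $\Lfull$ cannot say that two vertices have equally many neighbors, or compare the numbers of their neighbors. They showed that both become possible with an actuality operator, which refers back to the original graph, and they conjectured that this operator cannot be eliminated. Heredity alone confirms these conjectures.

\begin{observation}
Neither equinumerosity nor cardinal comparison of neighbor sets is expressible in $\Lfull$, even on finite graphs. Hence actuality is not expressible in modal graph theory.
\end{observation}

\begin{proof}
Let $G_{m,n}$ consist of two disjoint stars, with centers $x$ and $y$ having $m$ and $n$ neighbors. We claim that for every $\varphi(x,y,\bar z)$ there is $N$ such that for finite $m,n\geq N$, its truth in $G_{m,n}$ depends only on the atomic type of $xy\bar z$, and not on $m$ or $n$. The atomic and Boolean cases are clear. For a quantifier, increase $N$ beyond the number of variables, so that the same atomic types are realized over any two tuples of one atomic type. If $\Diamond\varphi$ fails at a tuple of some $G_{m,n}$, then by heredity it fails at every tuple of that atomic type in every $G_{m',n'}$ with $m'\geq m$ and $n'\geq n$. As there are finitely many atomic types, the claim follows. So no formula distinguishes $G_{n,n}$ from $G_{n+1,n}$ for all $n$.
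\end{proof}

They also asked whether two models of a complete theory can have different modal theories, when possibility ranges over the extensions that are models of that theory. Their suggested example works.

\begin{observation}
The models of true arithmetic do not all satisfy the same sentences of the full modal language.
\end{observation}

\begin{proof}
Let $\theta(x)$ define the halting set in $\mathbb N$. The sentence $\forall x\,(\Diamond\theta(x)\to\theta(x))$ holds in $\mathbb N$, since each element is named by a numeral and the theory is complete. If it held in every model, then $\theta$ would be preserved from models of the theory to their submodels satisfying the theory. By the \L o\'s--Tarski theorem \cite{CK}, it would then be equivalent in true arithmetic to a universal formula, and the complement of the halting set would be computably enumerable.
\end{proof}

The coding lemma relies on the freedom to add vertices to a graph in any way we please. In algebraic classes new elements come with further consequences, and we do not know how much of our analysis survives.

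\begin{question}
Does the analogue of theorem \ref{Theorem.Full} hold for the class of all groups, or for the class of all fields?
\end{question}

\end{document}
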